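\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\EM}{{}_E\mathcal{M}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Rex}{\mathsf{Rex}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ueps}{\underline{\varepsilon}}
\newcommand{\ugam}{\underline{\gamma}}
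\newcommand{\hot}{\mathbin{\bar{\otimes}}}
\newcommand{\uot}{\mathbin{\underline{\otimes}}}
\newcommand{\un}{{-}}

\begin{document}

\title[Monoidality of modules and comodules]{On the monoidality of modules and comodules\\ over skew monoidal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Szlach\'anyi proved that the modules over a right exact skew monoidal $\V$-category $\langle\M,*,R\rangle$ form a monoidal category, with a strong monoidal forgetful functor to $\M(R,R)$-objects, provided $R$ is dense and $\M$ is self-cocomplete. We give a necessary and sufficient condition for this conclusion, which shows that self-cocompleteness is superfluous. The modules form a closed monoidal category as soon as $R$ is a regular generator. A strong generator suffices if $*$ is closed and $\M$ has equalizers, but right exactness alone is then not enough. We also construct the vertical tensor product of comodules asked for by Szlach\'anyi, both under his hypotheses and when $\M(R,\un)$ is monadic. An example shows that for comodules self-cocompleteness cannot simply be omitted.
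\end{abstract}

\maketitle

\section{Introduction}

In a skew monoidal category $\langle\M,*,R\rangle$ the associator $L*(M*N)\to(L*M)*N$ and the unitors $M\to R*M$ and $M*R\to M$ need not be invertible. Multiplication by the unit therefore gives a non-trivial monad $T=R*\un$ and a non-trivial comonad $Q=\un*R$. Their Eilenberg--Moore categories $\M^T$ and $\M^Q$ are the categories of modules and comodules over $\M$. Bialgebroids over a ring $R$ are the same as closed skew monoidal structures on right $R$-modules with unit $R$ \cite[Theorem 9.1]{SMC}, and in that case both categories are monoidal. We ask which properties of $\M$ and $R$ are responsible for this.

If $*$ is right exact in its second argument, then $\M^T$ carries a skew monoidal product $\hot$, the horizontal tensor product of Szlach\'anyi \cite{Sz} and of Lack and Street \cite{LS}. In the enriched setting there is also a skew monoidal functor $\G:\M^T\to\EM$ to the category of objects with an action of $E=\M(R,R)$. The main theorem of \cite{Sz}, Theorem 8.13, states that $\M^T$ is monoidal, that $\G$ is strong monoidal, and that $\M^T$ is the category of algebras of an opmonoidal monad. It assumes that $*$ is right exact in both arguments and that $R$ \emph{well-generates} $\M$. The latter means that $R$ is dense and that the image of $\M$ in right $E$-modules is self-cocomplete, that is, closed under tensoring with the bimodules whose underlying right module it contains. This is the well-behavedness condition of Altenkirch, Chapman and Uustalu \cite{ACU}. It makes all of $\EM$ monoidal, and monoidality is then reflected along $\G$. We know of no later weakening of these hypotheses.

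We work instead with the action of $\M^T$ on $\M$. Its coherence morphisms are natural in an object $L$ of $\M$ and are invertible for $L=R$, so one has to find out how far invertibility spreads from $R$. Section \ref{sec:forg} determines exactly when $\M^T$ is monoidal and $\G$ is strong, with no assumption on $R$ or on the first argument of $*$. If $*$ is right exact in both arguments, the condition is just that $\M(R,M)\odot_E R\to M$ be invertible for every module $M$. In particular self-cocompleteness is not needed.

For monoidality of $\M^T$ alone, density is not needed either. In Section \ref{sec:gen} we go through the weaker notions of generator. If $R$ is a regular generator, then $\M^T$ is monoidal and closed on both sides. The same holds for a strong generator if $*$ is closed and $\M$ has equalizers, or if $\M$ is locally presentable and $\V$ has a zero object. It is natural to expect that a strong generator always suffices, but we give a locally presentable counterexample over $\Set$. A generator which is not strong does not suffice even for closed $*$. These are sufficient conditions only: a monoidal category is its own category of modules, whatever its unit.

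Section \ref{sec:vert} deals with the problem, left open in the Introduction and in Section 4 of \cite{Sz}, of finding a vertical tensor product $\otimes$ of comodules with $TM\cong M\otimes(R*R)$. Dualizing the construction of $\hot$ would require $*$ to preserve equalizers, which is a flatness assumption. Without flatness a product of comodules is known for bialgebroids \cite{Hai}, for one-object skew monoidal categories \cite[Proposition 3.1]{SMM}, and for quantum categories \cite{Abud}. We use the description of comodules as oplax morphisms of actions, which Abud Alcal\'a \cite{Abud} established in autonomous monoidal bicategories for an opmonadic unit. We prove it under generation hypotheses instead, and obtain a monoidal structure on $\M^Q$ whenever $R$ well-generates $\M$ or $\M(R,\un)$ is monadic. Section \ref{sec:main} contains an example with dense unit in which the tensor product over $E$ is associative on modules but not on comodules. The results are collected in Theorem \ref{thm:main}.

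\section{Preparations}

\subsection{Right exact functors}

Throughout, $\V$ is a complete and cocomplete symmetric monoidal closed category and $\M$ is a $\V$-category with tensors $V\odot M$. We assume that the underlying category $\M_0$ has reflexive coequalizers and that the functors $V\odot\un$ preserve them. Thus $\M(\un,Y)$ turns them into equalizers in $\V$, and the pointwise coequalizer of a reflexive pair of $\V$-natural transformations is a $\V$-functor.

A $\V$-functor is \emph{right exact} if it preserves tensors and reflexive coequalizers. We write $\Rex(\M)$ for the category of right exact $\V$-endofunctors and $\V$-natural transformations. In every monoidal category of endofunctors below, the product of $P$ and $P'$, in this order, is the composite $P'P$. A $\V$-functor is called a \emph{left adjoint} if it has a right $\V$-adjoint. Between tensored $\V$-categories this holds precisely when it preserves tensors and its underlying functor has a right adjoint \cite[Theorem 4.85]{Kelly}.

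\subsection{Modules}

A skew monoidal structure on $\M$ consists of a $\V$-functor $*$ of two variables, an object $R$, and $\V$-natural arrows $\gamma_{L,M,N}:L*(M*N)\to(L*M)*N$, $\eta_M:M\to R*M$ and $\eps_M:M*R\to M$ such that
\begin{align}
(\gamma_{K,L,M}*N)\circ\gamma_{K,L*M,N}\circ(K*\gamma_{L,M,N})&=\gamma_{K*L,M,N}\circ\gamma_{K,L,M*N},\label{S1}\\
\gamma_{R,M,N}\circ\eta_{M*N}&=\eta_M*N,\label{S2}\\
\eps_{M*N}\circ\gamma_{M,N,R}&=M*\eps_N,\label{S3}\\
(\eps_M*N)\circ\gamma_{M,R,N}\circ(M*\eta_N)&=1,\label{S4}\\
\eps_R\circ\eta_R&=1.\label{S5}
\end{align}
As in \cite{Sz}, it is \emph{r2-exact} if all $M*\un$ are right exact, and \emph{r-exact} if all $\un*N$ are right exact as well. It is \emph{closed} if all these functors are left adjoints. Put
\[
\mu_{M,N}=(\eps_M*N)\circ\gamma_{M,R,N},\qquad \delta_{M,N}=\gamma_{M,R,N}\circ(M*\eta_N).
\]
Then $\mu_{R,\un}$ is the multiplication of $T$ and $\delta_{\un,R}$ is the comultiplication of $Q$. We need the identity \cite[Section 2]{SMC}
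\begin{equation}\label{mudelta}
\mu_{QM,N}\circ\delta_{M,TN}=\gamma_{M,R,N},
\end{equation}
which follows by applying (\ref{S1}), then (\ref{S2}) and (\ref{S3}), and then (\ref{S5}).

Let $F\dashv G:\M^T\to\M$ be the Eilenberg--Moore adjunction. A module $\langle N,\alpha\rangle$ will usually be written $N$. The following is contained in \cite[Lemma 3.3 and Section 4]{Sz}. For the unenriched skew monoidal structure see also \cite[Theorem 8.1]{LS}.

\begin{thm}[Szlach\'anyi; Lack and Street]\label{thm:hot}
Let $\M$ be r2-exact. Then $\M^T$ has tensors and reflexive coequalizers, and $G$ preserves them. For $L\in\M$ and a module $\langle N,\alpha\rangle$ let $L\hot N$ be the coequalizer of the reflexive pair
\begin{equation}\label{hot}
\mu_{L,N},\ L*\alpha\ :\ L*TN\rightrightarrows L*N.
\end{equation}
Then $\mu_{L,K}$ induces an isomorphism $L\hot FK\cong L*K$. The arrows $\gamma$ and $\eps$ induce arrows
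\[
\bar\gamma_{L,M,N}:L\hot(M\hot N)\to(L\hot M)\hot N,\qquad\bar\eps_L:L\hot R\to L,
\]
$\V$-natural in $L\in\M$. Here $\hot$, $\bar\gamma$ and $\bar\eps$ lift along $G$, when $L$ is a module, to an r2-exact skew monoidal structure on $\M^T$. Its unit is $\langle R,\eps_R\rangle$ and its left unitor $\bar\eta_N:N\to R\hot N$ is invertible. The unlifted arrows make $\M$ a right skew $\M^T$-actegory.
\end{thm}

Since $\bar\eta$ is invertible, axioms (\ref{S2}) and (\ref{S5}) for $\hot$ show that
\begin{equation}\label{atR}
\bar\gamma_{R,M,N}\ \text{and}\ \bar\eps_R\ \text{are invertible.}
\end{equation}
By an \emph{action} without the adjective `skew' we mean one with invertible coherence morphisms.

\subsection{$E$-objects and generators}\label{ss:E}

Let $H=\M(R,\un):\M\to\V$ and $E=HR$. Let $J:\M\to\V_E$ be the lift of $H$ to right $E$-modules, and let $\ev_L:HL\odot R\to L$ be the counit of $\un\odot R\dashv H$. An $E$-object is a $\V$-functor $E\to\M$, or equivalently an algebra for $E\odot\un$. They form the category $\EM$. For $L\in\M$ and $A\in\EM$ the colimit of $A$ weighted by $JL$ is the reflexive coequalizer
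\begin{equation}\label{uot}
HL\odot(E\odot A)\rightrightarrows HL\odot A\longrightarrow JL\odot_EA=:L\uot A .
\end{equation}
This is the horizontal tensor product for the r2-exact structure $L\bullet N=HL\odot N$ \cite[Corollary 6.2]{Sz}. Hence Theorem \ref{thm:hot} and (\ref{atR}) apply to $\uot$, whose coherence morphisms we underline. The arrow $\ueps_L:L\uot R\to L$ is induced by $\ev_L$.

For r2-exact $\M$ there is a monadic skew monoidal functor $\G:\M^T\to\EM$ \cite[Theorem 7.2]{Sz}. The $E$-object $\G N$ is $N\cong R\hot N$, with $E$ acting through $R$. The unit constraint of $\G$ is the identity. Its other constraint, $M\uot\G N\to M\hot N$, is induced by the effect $HM\to\M(R\hot N,M\hot N)$ of $\un\hot N$ on hom objects.

Borrowing a term from module theory, we call $L$ \emph{static} if $\ueps_L$ is invertible. The object $R$
\begin{itemize}
\item is a \emph{generator} if $H:\M_0\to\V$ is faithful;
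\item is a \emph{strong generator} if $H$ is faithful and reflects isomorphisms;
\item is a \emph{regular generator} if every $\ev_L$ is a regular epimorphism;
\item is \emph{dense} if every object is static, that is, if $J$ is fully faithful;
\item \emph{well-generates} $\M$ if it is dense and $J$ preserves all the weighted colimits $L\uot A$.
\end{itemize}
Each condition implies the preceding one. The last is density together with self-cocompleteness of the image of $J$; see \cite[Theorem 8.11]{Sz}.

\section{The forgetful functor}\label{sec:forg}

The functor $\un\uot A$ is the left Kan extension of $A$ along the fully faithful $\V$-functor $E\to\M$ which picks out $R$. So for a $\V$-endofunctor $P$, the $\V$-natural transformations $\un\uot A\to P$ correspond to the $E$-equivariant arrows $A\to PR$. We use two comparison arrows,
\[
\kappa^P_L:L\uot PR\to PL,\qquad c^P_{L,A}:L\uot PA\to P(L\uot A).
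\]
The first corresponds to the identity of $PR$. The second is the usual comparison for the weighted colimit $L\uot A$. Both are natural in $P$. The transformation $\kappa^P$ is invertible if and only if $P\cong\un\uot A$ for some $A$. We have $\kappa^{\id}=\ueps$, and by Subsection \ref{ss:E} the functor $\G$ is strong if and only if $\kappa^{\un\hot N}_M$ is invertible for all modules $M$ and $N$.

\begin{lem}\label{lem:kappa}
Let $P$ and $P'$ be $\V$-endofunctors of $\M$.
\begin{enumerate}
\item $\kappa^{P'P}_L=P'\kappa^P_L\circ c^{P'}_{L,PR}$. In particular $\kappa^{P'}_L=P'\ueps_L\circ c^{P'}_{L,R}$.
\item If $P$ is right exact, then $c^P$ is invertible.
\item Let $P$ be the coequalizer of a reflexive $\V$-natural pair $P_1\rightrightarrows P_0$. If $\kappa^{P_0}_L$ and $\kappa^{P_1}_L$ are invertible, so is $\kappa^P_L$. The same holds for $c_{L,A}$.
\item Let $\theta:P\to P'$ be $\V$-natural. If $\theta_R$, $\kappa^P_L$ and $\kappa^{P'}_L$ are invertible, so is $\theta_L$.
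\end{enumerate}
\end{lem}
\begin{proof}
Both sides of (i) are induced by $HL\to\M(PR,PL)\to\M(P'PR,P'PL)$. Part (ii) follows from (\ref{uot}). Reflexive coequalizers of $E$-objects are computed in $\M$ and are preserved by $L\uot\un$, which gives (iii). Part (iv) follows from $\theta_L\circ\kappa^P_L=\kappa^{P'}_L\circ(L\uot\theta_R)$.
\end{proof}

\begin{thm}\label{thm:iff}
For an r2-exact skew monoidal $\V$-category $\M$ the following are equivalent.
\begin{itemize}
\item[(a)] $\langle\M^T,\hot,R\rangle$ is monoidal and $\G$ is strong.
\item[(b)] Every module is static, and for all modules $M,N$ and all $K\in\M$ the functor $\un*K$ preserves the weighted colimit $M\uot\G N$.
\end{itemize}
If $\M$ is r-exact, they are equivalent to the condition that every module is static.
\end{thm}
\begin{proof}
Let $M,N,N'$ be modules. Naturality of $\kappa$ with respect to $\bar\eps$ and $\bar\gamma_{\un,N,N'}$, together with Lemma \ref{lem:kappa}(i), gives
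\begin{align*}
\bar\eps_M\circ\kappa_M^{\un\hot R}&=\ueps_M\circ(M\uot\bar\eps_R),\\
\bar\gamma_{M,N,N'}\circ\kappa_M^{\un\hot(N\hot N')}&=(\kappa_M^{\un\hot N}\hot N')\circ c^{\un\hot N'}_{M,R\hot N}\circ(M\uot\bar\gamma_{R,N,N'}).
\end{align*}
The rightmost factors are invertible by (\ref{atR}), and $R\hot N\cong\G N$. So if $\G$ is strong, then
\begin{equation}\label{equiv}
\begin{aligned}
\bar\eps_M\ \text{is invertible}&\iff M\ \text{is static},\\
\bar\gamma_{M,N,N'}\ \text{is invertible}&\iff c^{\un\hot N'}_{M,\G N}\ \text{is invertible}.
\end{aligned}
\end{equation}
Taking $N'=FK$, so that $\un\hot N'\cong\un*K$, we see that (a) implies (b).

Assume (b). Its case $N=R$ shows that $\kappa_M^{\un*K}=(\ueps_M*K)\circ c^{\un*K}_{M,R}$ is invertible for all $K$. Now apply Lemma \ref{lem:kappa}(iii) to the coequalizer (\ref{hot}). It shows that all $\kappa_M^{\un\hot N}$ are invertible, so that $\G$ is strong, and that all $c^{\un\hot N'}_{M,\G N}$ are invertible. By (\ref{equiv}), and since $G$ reflects isomorphisms, $\M^T$ is monoidal.

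The last statement follows from Lemma \ref{lem:kappa}(ii).
\end{proof}

When $R$ is merely dense, $\EM$ need not be monoidal (Example \ref{exa:torsion}). The image of $\G$ nevertheless lies in a monoidal subcategory which does not depend on $*$.

\begin{lem}\label{lem:C}
Let $R$ be dense. Let $\E$ be a full replete category of $\V$-endofunctors which contains $\id$, is closed under composition, and has $\kappa^P$ invertible for all $P\in\E$. Then the full subcategory $\C_\E=\{A\in\EM\mid\un\uot A\in\E\}$ is a monoidal category under $\uot$, and $P\mapsto PR$ is a monoidal equivalence $\E\to\C_\E$. This applies to $\E=\Rex(\M)$.
\end{lem}
\begin{proof}
By the universal property of the Kan extension, $P\mapsto PR$ is an equivalence with inverse $A\mapsto\un\uot A$. For $A,A'\in\C_\E$ both the source and the target of
\[
\ugam_{\un,A,A'}:\un\uot(A\uot A')\to(\un\uot A)\uot A'
\]
have invertible $\kappa$. So this transformation is invertible by (\ref{atR}) and Lemma \ref{lem:kappa}(iv). Hence $A\uot A'\in\C_\E$ and the associator of $\C_\E$ is invertible. The left unitor is always invertible, and $\ueps$ is invertible by density. The actegory axioms say that $\ugam$ and $\ueps$ make $A\mapsto\un\uot A$ strong monoidal. Right exact functors have invertible $\kappa$ by Lemma \ref{lem:kappa}(i) and (ii).
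\end{proof}

\begin{cor}\label{cor:dense}
Let $\M$ be r-exact with dense unit. Then $\M^T$ is monoidal and $\G$ is strong. Moreover $\M^T$ is monoidally equivalent to the Eilenberg--Moore category of an opmonoidal monad on $\Rex(\M)$.
\end{cor}
\begin{proof}
The first statement is a case of Theorem \ref{thm:iff}. Put $\C=\C_{\Rex(\M)}$. The functor $\un\hot N$ is right exact by (\ref{hot}), so $\G N\cong R\hot N$ lies in $\C$. Thus the monad of the monadic functor $\G$ restricts to the full replete subcategory $\C$, and all its algebras lie there. Hence $\G:\M^T\to\C$ is a monadic strong monoidal functor between monoidal categories. The monad of such a functor is opmonoidal, and the comparison functor is a monoidal equivalence \cite{McCrudden,Moerdijk}.
\end{proof}

\section{Generators and monoidality}\label{sec:gen}

Beyond the dense case we pass to right adjoints. The next Lemma is the familiar argument by which a conservative underlying-object functor makes a tensor-hom adjunction internal; compare \cite{EK}.

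\begin{lem}\label{lem:mate}
Let $R$ be a strong generator and let $\theta:P\to P'$ be a $\V$-natural transformation between left adjoint endofunctors. If $\theta_R$ is invertible, so is $\theta$.
\end{lem}
\begin{proof}
The mate $\theta^r$ between the right adjoints satisfies $H\theta^r_Y\cong\M(\theta_R,Y)$. Hence $\theta^r$ is invertible, and so is $\theta$.
\end{proof}

To produce right adjoints we use an adjoint triangle lemma of the kind found in \cite[Section 3.7]{TTT}. We include a proof, which follows Linton's description of algebras as presheaves \cite{Linton}.

\begin{lem}\label{lem:triangle}
Let $W\dashv U:\B\to\A$ be an ordinary adjunction whose counit $e$ consists of regular epimorphisms, and let $\B$ have reflexive coequalizers. If $P:\B\to\D$ preserves reflexive coequalizers and $PW$ has a right adjoint, then $P$ has a right adjoint.
\end{lem}
\begin{proof}
Let $S=UW$. The comparison functor $K:\B\to\A^S$ is fully faithful, by Beck's theorem \cite[Section 3.3]{TTT}. Its left adjoint $K^*$ sends $\langle X,\beta\rangle$ to the coequalizer of the reflexive pair $W\beta,\,e_{WX}:WSX\rightrightarrows WX$.

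Fix $Y\in\D$. We must represent the presheaf $\Phi=\D(P\un,Y)$, whose action we write as $g^*$. Let $A$ represent $\Phi W$, with universal element $a\in\Phi(WA)$. For $z\in\Phi(Z)$ define $z^\flat:UZ\to A$ by $(Wz^\flat)^*a=e_Z^*z$. Naturality of $e$ gives $(g^*z)^\flat=z^\flat\circ Ug$. Put $\alpha=a^\flat$, so that $(W\alpha)^*a=e_{WA}^*a$. Applying $\flat$ to this equation gives $\alpha\circ S\alpha=\alpha\circ Ue_{WA}$. Restricting it along $W$ of the unit gives the unit law. So $\langle A,\alpha\rangle$ is an $S$-algebra.

Since $\Phi$ turns reflexive coequalizers into equalizers, $\Phi(K^*\langle X,\beta\rangle)$ is the set of $f:X\to A$ with $(W\beta)^*(Wf)^*a=e_{WX}^*(Wf)^*a$. This equation says that
\[
f\circ\beta=((Wf)^*a)^\flat=\alpha\circ Sf .
\]
Thus $\langle A,\alpha\rangle$ represents $\Phi K^*$. It is therefore orthogonal to every arrow inverted by the reflection $K^*$, and so is isomorphic to $KZ$ for some $Z$. Then $\Phi\cong\Phi K^*K\cong\A^S(K\un,KZ)\cong\B(\un,Z)$.
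\end{proof}

If $R$ is a regular generator, the isomorphism $K^*K\cong\id$ for $\un\odot R\dashv H$ says that each object $L$ has a presentation as a reflexive coequalizer
\begin{equation}\label{pres}
H(HL\odot R)\odot R\rightrightarrows HL\odot R\xrightarrow{\ \ev_L\ }L.
\end{equation}

\begin{pro}\label{pro:adj}
Every right exact $\V$-endofunctor of $\M$ is a left adjoint in each of the following cases.
\begin{itemize}
\item[(a)] $R$ is a regular generator. In this case $\M$ is complete and cocomplete.
\item[(b)] $\M_0$ is locally presentable and $\V$ has a zero object.
\end{itemize}
\end{pro}
\begin{proof}
Let $P$ be right exact.

(a) The functor $P(\un\odot R)\cong\un\odot PR$ has the right adjoint $\M(PR,\un)$, so Lemma \ref{lem:triangle} applies. The category $\M_0$ is reflective in the category of algebras of a monad on $\V$, hence complete. It has coproducts of tensors of $R$, hence all coproducts by (\ref{pres}), hence all colimits. The functors $V\odot\un$ are right exact and therefore left adjoints, so $\M$ has cotensors. Thus it is complete and cocomplete as a $\V$-category.

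(b) The category $\M_0$ has zero morphisms, so each summand $X_i$ of a coproduct $X=\coprod_iX_i$ is a retract of $X$. Hence the comparison $\coprod_iPX_i\to P\coprod_iX_i$ is a retract of the comparison $\coprod_iPX\to P\coprod_iX$. The latter is invertible because copowers are tensors. So $P$ preserves coproducts as well as reflexive coequalizers, and therefore all small colimits. Since $\M_0$ is locally presentable, $P$ has a right adjoint.
\end{proof}

\begin{thm}\label{thm:gen}
Let $\M$ be r-exact and assume one of the following.
\begin{itemize}
\item[(a)] $R$ is a regular generator.
\item[(b)] $R$ is a strong generator, $\M_0$ is locally presentable and $\V$ has a zero object.
\item[(c)] $R$ is a strong generator, $\M_0$ has equalizers and $*$ is closed.
\end{itemize}
Then $\langle\M^T,\hot,R\rangle$ is a monoidal $\V$-category, closed on both sides, and $\hot$ is an action of it on $\M$.
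\end{thm}
\begin{proof}
By Proposition \ref{pro:adj}, (a) and (b) are special cases of (c). Let $N$ be a module. The functor $\un\hot N:\M\to\M$ is right exact. By (\ref{hot}) the presheaf $\M_0(\un\hot N,Y)$ is an equalizer of representables, hence representable. So $\un\hot N$ is a left adjoint. It follows that $\bar\eps$ and $\bar\gamma_{\un,M,N}$ are $\V$-natural transformations between left adjoints. They are invertible by (\ref{atR}) and Lemma \ref{lem:mate}. Thus $\M^T$ is monoidal and acts on $\M$.

Let $P:\M^T\to\M^T$ be either $M\hot\un$ or $\un\hot N$. Both are right exact: the first by Theorem \ref{thm:hot}, the second because it lifts a right exact functor along $G$. By Lemma \ref{lem:triangle} for $F\dashv G$, it suffices to show that $PF$ has an ordinary right adjoint. The functor $GPF$ is isomorphic to $M*\un$ or to $T(\un)\hot N$, so $GPF$ and $TGPF$ have right adjoints. For a module $X$, the presheaf $\M^T_0(PF\un,X)$ is the equalizer of a pair
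\[
\M_0(GPF\un,X)\rightrightarrows\M_0(TGPF\un,X)
\]
of maps between representables, and so it is representable.
\end{proof}

For $\V=\Ab$ and abelian $\M$, every generator is regular, so (a) applies. In general the Theorem reaches cases in which $\G$ is not strong. For instance, take $\M=\Ab$ with its usual tensor product, regarded over $\V=\Set$. Then $\ZZ$ is a regular generator, but $\ZZ^2$ is not static: $\ZZ^2\uot\ZZ$ has one free generator for each pair $\pm v$ of primitive vectors.

We turn to the sharpness of the hypotheses. A monoidal comonad $C$ on a monoidal category $\langle\M,\boxtimes,R\rangle$ gives a skew monoidal product $X*Y=CX\boxtimes Y$, whose right unitor $\eps$ is the counit of $C$ \cite[Section 7]{SMC}. If $R\to CR$ is invertible, so is $\eta$, and then $\langle\M^T,\hot\rangle$ is $\langle\M,*\rangle$ itself. It fails to be monoidal unless the counit of $C$ is invertible. In the next two examples $\V=\Set$ and $\Gamma$ is a non-trivial monoid.

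\begin{exa}\label{exa:easy}
Exactness in the first argument cannot be omitted, even if $R$ well-generates: take $\M=\Set$ with the cartesian product and $CX=X^\Gamma$. Nor can `strong generator' be replaced by `generator' in (c). To see this, take the cartesian closed category of preordered sets, and let $CX$ be $X$ with the discrete order. This comonad preserves products and is left adjoint to the functor imposing the chaotic order, so $*$ is closed.
\end{exa}

\begin{exa}\label{exa:tower}
\emph{There is an r-exact, locally finitely presentable $\M$ whose unit is a strong generator and for which $\M^T$ is not monoidal.} Thus regularity in (a), the zero object in (b) and closedness in (c) cannot be dropped. We use a commutative variant of the towers of partial operations which give long regular decompositions; compare \cite{MS}.

An object $X$ of $\M$ is a chain of sets $X_0\supseteq X_1\supseteq\cdots$ with maps $s_n:X_n\to X_n$, such that $s_n^2=1$ and $X_{n+1}$ is the set of fixed points of $s_n$. A morphism is a map $X_0\to Y_0$ which sends each $X_n$ into $Y_n$ and commutes there with $s_n$. These are the models of a finite limit sketch, so $\M$ is locally finitely presentable. Coproducts are disjoint unions. The functor $X\mapsto X_n$ is represented by the two-element object $A_n$ in which $s_k=1$ for $k<n$ and $s_n$ is the transposition. A bijective morphism maps each $X_n$ onto $Y_n$, by induction on $n$, and so is invertible. Hence $R=A_0$ is a strong generator.

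The subset $Z_n$ is a subobject of $Z$, and $s_n$ is an automorphism of that subobject. So we can define an object $[Y,Z]$ by letting $[Y,Z]_n$ be the set of morphisms $g:Y\to Z$ with image in $Z_n$, and setting $s_n(g)=s_n\circ g$. Morphisms $X\to[Y,Z]$ are exactly the maps $X_0\times Y_0\to Z_0$ which are morphisms in each variable. Such a map is a family of elements of the sets $Z_n$ subject to a set of equations. Therefore these maps are classified by an object $X\boxtimes Y$, given by generators and relations, and $X\boxtimes Y\cong Y\boxtimes X$. By the adjunction $\un\boxtimes Y\dashv[Y,\un]$, every bracketing of an iterated product classifies the maps which are morphisms in each variable. Also $\M(R,[Y,Z])=\M(Y,Z)$. As for abelian groups, this makes $\langle\M,\boxtimes,R\rangle$ symmetric monoidal closed.

Call $X$ \emph{bounded} if some $X_n$ is empty. If there is an arrow $X\to Y$ and $Y$ is bounded, so is $X$. Let $D(X)=\{1\}\subset\Gamma$ if $X$ is bounded, and $D(X)=\Gamma$ otherwise. Then $CX=D(X)\odot X$ is a subfunctor of $\Gamma\odot\un$. The latter is a monoidal comonad, through the diagonal and the multiplication of $\Gamma$, and we claim that this structure restricts to $C$. For the comultiplication this holds because $D(CX)=D(X)$. If $X$ and $Y$ are non-empty, there are arrows $X\to X\boxtimes Y\leftarrow Y$, so $D(X)D(Y)\subseteq D(X\boxtimes Y)$. Otherwise $CX\boxtimes CY$ is empty. This proves the claim. Moreover $CR=R$.

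The functor $C$ preserves copowers, since a non-empty copower of $X$ has arrows to and from $X$. Let $X\rightrightarrows Y\to Z$ be a reflexive coequalizer. Then $D(X)=D(Y)\subseteq D(Z)$. If $Y_n$ is empty, a constant map $Y\to A_n$ is a morphism and coequalizes the pair. So there is an arrow $Z\to A_n$, and $Z$ is bounded. Hence $D$ is constant on the diagram, and $C$ preserves the coequalizer. Thus $X*Y=CX\boxtimes Y$ is r-exact. But the one-point object $1$ is unbounded, and the counit $\Gamma\odot1\to1$ is not invertible.
\end{exa}

\section{The vertical tensor product}\label{sec:vert}

In this section $\M$ is r-exact. For a comodule $\langle M,\rho\rangle$, the coaction $\rho:M\to M*R$ is a split equalizer of the components at $K=R$ of the $\V$-natural pair
\begin{equation}\label{copair}
\delta_{M,K},\ \rho*K\ :\ M*K\rightrightarrows QM*K .
\end{equation}
These components are equivariant for the action of $E$ on $K=R$. So $M$ has a unique $E$-action which makes $\rho$ equivariant. This defines a functor $\U:\M^Q\to\EM$. For bialgebroids it gives the additional module structure of \cite{Hai}.

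We will extend $M$ to an endofunctor of $\M$ and define the product of comodules by composition.

\begin{defi}
A full replete category $\E$ of $\V$-endofunctors of $\M$ is \emph{admissible} if it contains $\Rex(\M)$, is closed under composition, and satisfies the following conditions.
\begin{itemize}
\item[(e1)] Parallel arrows of $\E$ with the same component at $R$ are equal.
\item[(e2)] Let $\theta:P\to P''$ and $\iota:P'\to P''$ be arrows of $\E$. If $\iota_R$ is a split monomorphism and $\theta_R=\iota_R\circ f$, then $f$ is the component at $R$ of an arrow $P\to P'$.
\end{itemize}
An \emph{$\E$-comodule} is a comodule $\langle M,\rho\rangle$ for which there are $P\in\E$ with $PR=M$ and a $\V$-natural $\rho_K:PK\to M*K$ with $\rho_R=\rho$. They form a full subcategory $\M^Q_\E\subseteq\M^Q$.
\end{defi}

\begin{lem}\label{lem:wg}
If $R$ well-generates $\M$, then the functors $P$ with invertible $\kappa^P$ form an admissible category $\E$, and $\M^Q_\E=\M^Q$.
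\end{lem}
\begin{proof}
We have $\Rex(\M)\subseteq\E$ by Lemma \ref{lem:C}. Any $P'\in\E$ is isomorphic to $J$ followed by the left adjoint $\un\odot_EP'R:\V_E\to\M$. So it preserves the colimits $L\uot A$, and $\E$ is closed under composition by Lemma \ref{lem:kappa}(i). Arrows $P\to P'$ of $\E$ correspond bijectively to equivariant arrows $PR\to P'R$. This gives (e1). It also gives (e2), because $f$ is equivariant whenever $\iota_R\circ f$ and the monomorphism $\iota_R$ are. For a comodule $M$, take $P\cong\un\uot\U M$ and extend the equivariant arrow $\rho$.
\end{proof}

\begin{lem}\label{lem:reg}
If $R$ is a regular generator, then $\E=\Rex(\M)$ is admissible. If $H:\M_0\to\V$ is monadic, then moreover $\M^Q_\E=\M^Q$.
\end{lem}
\begin{proof}
For right exact $P$ let $p_L:HL\odot PR\cong P(HL\odot R)\to PL$ be given by $P\ev_L$. It is $\V$-natural in $L$, and it is a reflexive coequalizer by (\ref{pres}). Any $\theta:P\to P'$ satisfies $\theta_L\circ p_L=p'_L\circ(HL\odot\theta_R)$, which gives (e1).

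In the situation of (e2), let $f_V:P(V\odot R)\to P'(V\odot R)$ correspond to $V\odot f$. Then $\iota_{V\odot R}\circ f_V=\theta_{V\odot R}$, and $\iota_{V\odot R}\cong V\odot\iota_R$ is monic. Hence the $f_V$ are natural with respect to all arrows between tensors of $R$. By (\ref{pres}) there is a unique $\xi_L:PL\to P'L$ with $\xi_L\circ p_L=p'_L\circ(HL\odot f)$. It is $\V$-natural, because the right hand side and $p$ are $\V$-natural and every $V\odot p_L$ is epic. Cancelling $p_L$ gives $\iota_L\circ\xi_L=\theta_L$, so $\xi_R=f$.

Now let $H$ be monadic, so that $R$ is a regular generator, and let $\langle M,\rho\rangle$ be a comodule. By Proposition \ref{pro:adj}, each $X*\un$ has a right $\V$-adjoint $\{X,\un\}$. The pair (\ref{copair}) has the common retraction $\eps_M*K$. Its mate is therefore a reflexive pair, and we form the $\V$-functor $Z$ as its coequalizer:
\[
\{QM,Y\}\rightrightarrows\{M,Y\}\xrightarrow{\ q_Y\ }ZY.
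\]
The functor $H$ sends this pair to $\M(Q^2M,Y)\rightrightarrows\M(QM,Y)$, which has the split coequalizer $\M(\rho,Y)$. By monadicity $H$ preserves the coequalizer $q_Y$. So $HZY\cong\M(M,Y)$, $\V$-naturally in $Y$, and $Hq_Y$ corresponds to $\M(\rho,Y)$.

The objects $L$ for which the $\V$-functor $\M(L,Z\un)$ is representable thus include $R$. By the Yoneda lemma they are closed under tensors and reflexive coequalizers, so by (\ref{pres}) they exhaust $\M$. Hence $Z$ has a left $\V$-adjoint $P$ with $PR=M$. The mate $P\to M*\un$ of $q$ has the component $\rho$ at $R$.
\end{proof}

Let $\E$ be admissible. Let $\E^*$ be the category of pairs $\langle P,\varphi\rangle$ in which $P\in\E$ and $\varphi_{N,K}:P(N*K)\to PN*K$ is $\V$-natural in both variables and satisfies
\begin{align}
(\varphi_{N,K}*L)\circ\varphi_{N*K,L}\circ P\gamma_{N,K,L}&=\gamma_{PN,K,L}\circ\varphi_{N,K*L},\label{c1}\\
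\eps_{PN}\circ\varphi_{N,R}&=P\eps_N.\label{c2}
\end{align}
Its arrows are the $\V$-natural $\theta:P\to P'$ with $(\theta_N*K)\circ\varphi_{N,K}=\varphi'_{N,K}\circ\theta_{N*K}$. The objects are oplax endomorphisms of $\M$ as a right skew actegory over itself. They compose by the rule $\langle P'P,\ \varphi'_{PN,K}\circ P'\varphi_{N,K}\rangle$, which makes $\E^*$ a strict monoidal category.

\begin{pro}\label{pro:oplax}
The assignment $\langle P,\varphi\rangle\mapsto\langle PR,\ \varphi_{R,R}\circ P\eta_R\rangle$ is an equivalence $\E^*\to\M^Q_\E$.
\end{pro}
\begin{proof}
Given $\langle P,\varphi\rangle$, put $M=PR$ and $\rho_K=\varphi_{R,K}\circ P\eta_K$. Take (\ref{c1}) for the objects $R,N,K$ and precompose it with $P\eta_{N*K}$. By (\ref{S2}) and naturality we obtain
\begin{equation}\label{star}
(\rho_N*K)\circ\varphi_{N,K}=\gamma_{M,N,K}\circ\rho_{N*K}.
\end{equation}
Setting $N=K=R$ and precomposing with $P\eta_R$ gives $(\rho_R*R)\circ\rho_R=\delta_{M,R}\circ\rho_R$. By (\ref{c2}) and (\ref{S5}) we have $\eps_M\circ\rho_R=1$. So $\langle M,\rho_R\rangle$ is an $\E$-comodule. The assignment is a functor, and it is faithful by (e1).

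The transformations $\rho_N$, $\rho_N*K$ and $(\rho_N*K)*L$ in the variable $N$ are split monic at $N=R$. By (e1) they are monomorphisms in $\E$, and we will cancel them repeatedly.

To prove fullness let $f:PR\to P'R$ be a comodule map. Then $(f*R)\circ\rho_R=\rho'_R\circ f$. So by (e2), $f=\theta_R$ for some $\theta:P\to P'$, and by (e1), $\rho'_K\circ\theta_K=(f*K)\circ\rho_K$. Using (\ref{star}) twice,
\begin{align*}
(\rho'_N*K)\circ(\theta_N*K)\circ\varphi_{N,K}&=((f*N)*K)\circ\gamma_{PR,N,K}\circ\rho_{N*K}\\
&=\gamma_{P'R,N,K}\circ\rho'_{N*K}\circ\theta_{N*K}\\
&=(\rho'_N*K)\circ\varphi'_{N,K}\circ\theta_{N*K}.
\end{align*}
Cancelling $\rho'_N*K$ shows that $\theta$ is an arrow of $\E^*$.

Finally let $\langle M,\rho\rangle$ be an $\E$-comodule, with $P$ and $\rho_K$ as in the definition. By (e1), $\delta_{M,K}\circ\rho_K=(\rho*K)\circ\rho_K$. Together with (\ref{mudelta}) this gives
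\[
\gamma_{M,R,K}\circ\rho_{TK}=\mu_{QM,K}\circ(\rho*TK)\circ\rho_{TK}=(\rho*K)\circ\mu_{M,K}\circ\rho_{TK}.
\]
Fix $K$ and apply (e2) to $\theta_N=\gamma_{M,N,K}\circ\rho_{N*K}$ and $\iota_N=\rho_N*K$. We obtain $\varphi_{N,K}$, $\V$-natural in $N$, with $\varphi_{R,K}=\mu_{M,K}\circ\rho_{TK}$. It satisfies (\ref{star}) by (e1).

Naturality of $\varphi$ in $K$ is an equation between arrows of $\E$ in the variable $N$. So is its compatibility with the strengths in $K$, since $V\odot\un$ belongs to $\E$. After composing with $\rho_N*K'$, for the relevant $K'$, these equations become the corresponding ones for the right hand side of (\ref{star}), which hold. Hence $\varphi$ is $\V$-natural in $K$. Next compose both sides of (\ref{c1}) with $(\rho_N*K)*L$. By (\ref{star}) they become
\[
(\gamma_{M,N,K}*L)\circ\gamma_{M,N*K,L}\circ(M*\gamma_{N,K,L})\circ\rho_{N*(K*L)}
\]
and $\gamma_{M*N,K,L}\circ\gamma_{M,N,K*L}\circ\rho_{N*(K*L)}$, which agree by (\ref{S1}). Similarly, by (\ref{star}) and (\ref{S3}),
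\[
\rho_N\circ\eps_{PN}\circ\varphi_{N,R}=\eps_{M*N}\circ\gamma_{M,N,R}\circ\rho_{N*R}=(M*\eps_N)\circ\rho_{N*R}=\rho_N\circ P\eps_N,
\]
which gives (\ref{c2}). Thus $\langle P,\varphi\rangle\in\E^*$. Its coaction is $\mu_{M,R}\circ(M*\eta_R)\circ\rho$, which equals $\rho$ by (\ref{S4}).
\end{proof}

\begin{thm}\label{thm:vert}
Let $\M$ be r-exact and let $\E$ be admissible. Then $\M^Q_\E$ contains the cofree comodules and has a monoidal product $\otimes$ with unit $\langle R,\eta_R\rangle$. It acts on $\M$ from the right, in such a way that the action lifts to the product and
\[
L\otimes QK\cong K*L.
\]
The comodule $B=R*R$ is a monoid, and $T\cong\un\otimes B$ as monads.

If $R$ well-generates $\M$, or if $H$ is monadic, this gives a monoidal structure on the whole of $\M^Q$. The functor $\U:\M^Q\to\EM$ is strong monoidal in the first case, and also in the second if $R$ is dense.
\end{thm}
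\begin{proof}
Transport the monoidal structure of $\E^*$, and its action on $\M$ by evaluation, along Proposition \ref{pro:oplax}. If the comodule $N$ corresponds to $P$, then $L\otimes N=PL$.

By (\ref{S1}) and (\ref{S3}), $\langle K*\un,\gamma_{K,\un,\un}\rangle$ is an object of $\E^*$, functorially in $K$. It corresponds to $\langle QK,\delta_{K,R}\rangle$, which gives the displayed isomorphism. Axiom (\ref{S1}) also says that $\gamma_{K,L,\un}$ is an arrow of $\E^*$, and (\ref{S2}) says the same of $\eta$. Hence the monad $T$ is a monoid in $\E^*$, and it corresponds to $B$.

In the last two cases take $\E$ from Lemma \ref{lem:wg} and Lemma \ref{lem:reg}, respectively. Since $\rho_K$ is $\V$-natural, the composite $\E^*\to\M^Q\to\EM$ sends $\langle P,\varphi\rangle$ to the $E$-object $PR$. For dense $R$ this is strong monoidal by Lemma \ref{lem:C}.
\end{proof}

In particular the free module on $M$ is $M\otimes B$, and the skew monoidal product is recovered from the two tensor products as
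\[
L*M\ \cong\ L\hot(M\otimes B).
\]
This is the formula sought in \cite[Section 4]{Sz}.

\section{Monoidality without self-cocompleteness}\label{sec:main}

The following example satisfies the hypotheses of Corollary \ref{cor:dense} but not those of \cite[Theorem 8.13]{Sz}. It also shows that density alone does not make $\M^Q$ monoidal over $\EM$.

\begin{exa}\label{exa:torsion}
Let $\V=\Ab$ and $R=E=\ZZ[x]$. Let $\M$ be the category of $E$-modules on which $x$ acts injectively. It is reflective in all $E$-modules. The reflection divides by the submodule of elements killed by a power of $x$, which we call the torsion. The object $R$ is dense. The category $\M$ is symmetric monoidal closed, with $X\boxtimes Y$ equal to $X\otimes_EY$ modulo torsion.

Let $\Lambda$ be the ring with $\ZZ$-basis $1,e_0,e_1,\dots$, where the $e_n$ are orthogonal idempotents. It is a cocommutative bialgebra with $\Delta e_n=\sum_{i+j=n}e_i\otimes e_j$, the counit being $1$ on $e_0$ and $0$ on the other $e_n$. Let $e_n$ act on $E$ as the projection onto $\ZZ x^n$. This makes $E$ a $\Lambda$-module algebra. In the smash product $B=E\#\Lambda$ we have
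\[
e_{n+1}x=xe_n,\qquad e_0x=0.
\]
Left $B$-modules form a monoidal category under $\otimes_E$, with $\Lambda$ acting diagonally. The torsion of a $B$-module is a $B$-submodule, since $x^ke_n=e_{n+k}x^k$. Hence the $B$-modules which lie in $\M$ form a monoidal category under $\boxtimes$. Its forgetful functor to $\M$ is strict monoidal and cocontinuous, and its left adjoint is $B\otimes_E\un$ modulo torsion. The resulting monad $T$ on $\M$ is cocontinuous and opmonoidal. So $X*Y=X\boxtimes TY$ is a skew monoidal product \cite[Section 7]{SMC}, and it is r-exact.

Here $QX=X\boxtimes B$, and the comultiplication and counit come from those of $\Lambda$. The endomorphism $x$ of $R$ acts on $TR=B$ by right multiplication. Since $1$ and $e_0$ are grouplike, we have the following comodules:
\begin{itemize}
\item $L=E/(2)$ and $M=E/(x-2)$, with coaction $m\mapsto m\otimes1$;
\item $N=E$, with coaction $n\mapsto n\otimes e_0$.
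\end{itemize}
In the $E$-objects $\U L$ and $\U M$ the element $x$ acts by multiplication. In $\U N$ it acts as $0$, because $e_0x=0$.

For an $E$-object $A$ in which $x$ acts by $\lambda$, the objects $L\uot A$ and $M\uot A$ are the cokernels in $\M$ of $2$ and of $\lambda-2$. The module $M/2M=E/(2,x)$ is torsion, so $L\uot\U M=0$. On the other hand $M\uot\U N=E/(2)$. Therefore
\[
(\U L\uot\U M)\uot\U N=0,\qquad \U L\uot(\U M\uot\U N)=E/(2)\neq0.
\]
So $\M^Q$ has no monoidal product which $\U$ carries to $\uot$. The same computation shows that $\EM$ is not monoidal. By Lemmas \ref{lem:wg} and \ref{lem:C}, $R$ therefore does not well-generate $\M$.
\end{exa}

We can now collect the results which replace \cite[Theorem 8.13]{Sz}.

\begin{thm}\label{thm:main}
Let $\langle\M,*,R\rangle$ be an r-exact skew monoidal tensored $\V$-category.
\begin{enumerate}
\item The category $\M^T$ is monoidal and $\G:\M^T\to\EM$ is strong if and only if $\M(R,M)\odot_ER\to M$ is invertible for every module $M$.
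\item If $R$ is a regular generator, then $\M$ is complete and cocomplete, $*$ is closed, and $\M^T$ is a monoidal $\V$-category which is closed on both sides and acts on $\M$. The statement about $\M^T$ also holds for a strong generator in cases \textup{(b)} and \textup{(c)} of Theorem \ref{thm:gen}, but not for strong generators in general.
\item If $R$ is dense, then $\G$ is strong and $\M^T$ is monoidally equivalent to the Eilenberg--Moore category of an opmonoidal monad on the category of left adjoint endofunctors of $\M$.
\item If $R$ well-generates $\M$, or if $\M(R,\un):\M_0\to\V$ is monadic, then $\M^Q$ is a monoidal category acting on $\M$, and $L*M\cong L\hot(M\otimes(R*R))$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (i) is Theorem \ref{thm:iff}. Part (ii) combines Proposition \ref{pro:adj}, Theorem \ref{thm:gen} and Example \ref{exa:tower}. Part (iii) is Corollary \ref{cor:dense}, since by Proposition \ref{pro:adj} the right exact endofunctors are exactly the left adjoints. Part (iv) follows from Theorem \ref{thm:vert}.
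\end{proof}

\end{document}
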